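\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TD}{T^{\Delta}}
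\newcommand{\FFTD}{\mathbb{F}T^{\Delta}}
\newcommand{\DD}{D^{\Delta}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sur}{\overline}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Diagonal $p$-permutation functors in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ and $\FF$ be algebraically closed fields, of characteristics $p>0$ and $\ell\ge 0$. For every $\ell$, we decompose the diagonal $p$-permutation functor $\FFTD$ of $p$-permutation modules into indecomposable summands $\be_{L,u}$, indexed by certain pairs of a $p$-group $L$ and a $p'$-automorphism $u$ of $L$. The summand $\be_{L,u}$ is simple exactly when $p\,|\Out(L,u)|$ is nonzero in $\FF$. For $\ell\neq p$ it is the projective cover of an explicit simple functor, and for $\ell=p$ it has no simple subfunctor and no simple quotient.

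To prove this we determine the essential algebras over every commutative ring, and classify the simple functors in every characteristic. As an application, we show that the blocks of finite groups with a given defect group fall into finitely many $p$-permutation equivalence classes.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. In what follows $R$ is a nonzero commutative ring, and $\FF$ is an algebraically closed field of arbitrary characteristic $\ell\ge0$. Splendid Rickard equivalences \cite{Rickard} and $p$-permutation equivalences \cite{BX,BP} between blocks are built from $p$-permutation bimodules with twisted diagonal vertices. The Grothendieck groups $\TD(H,G)$ of these bimodules, tensored with $R$, are the morphism groups of a category $Rpp_k^\Delta$ of finite groups. Its $R$-linear representations are the \emph{diagonal $p$-permutation functors} over $R$.

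In \cite{BY20}, Bouc and Y{\i}lmaz introduced these functors for $\ell=0$. Their main theorem says that the functor $\FFTD$, whose value at $G$ is the $p$-permutation algebra $\FF T(G)$, is then a direct sum of pairwise non-isomorphic simple functors $\be_{L,u}$. The index $(L,u)$ is a \emph{$\DD$-pair}, that is, a finite $p$-group with a $p'$-automorphism. In \cite{BY22} they proved that the whole functor category is semisimple for $\ell=0$. In \cite{BY24} they determined the essential algebras when all primes other than $p$ are invertible in $R$, and described the simple functors for $\ell=p$. Bouc \cite{BoucRk} found the subfunctors of the functor of Brauer characters over $k$. Recently Boltje, Bouc and Y{\i}lmaz \cite{BBY} described the functor category in terms of $\DD$-pairs, over domains which contain the $p'$-roots of unity and in which all primes other than $p$ are invertible.

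We extend the main theorem of \cite{BY20} to every characteristic (Theorem~\ref{main}). The functor $\FFTD$ is a direct sum of indecomposable functors $\be_{L,u}$, indexed by the $\DD$-pairs for which $L\rtimes\gen u$ has no nontrivial $\ell$-quotient, and we give the dimensions of their evaluations. If $\ell\ne p$, then $\be_{L,u}$ is the projective cover of a simple functor attached to a Sylow $\ell$-subgroup of $C_{\Aut(L)}(u)$. If $\ell=p$, it has neither a simple subfunctor nor a simple quotient. It is simple if and only if $p\,|\Out(L,u)|\neq0$ in $\FF$, and this is also the condition for the corresponding direct factor of the functor category to be semisimple. The semisimplicity theorems of \cite{BY20,BY22} are the case $\ell=0$. We do not determine all subfunctors of the summands that are not simple.

The proof requires removing the assumption that the primes other than $p$ are invertible. We find the essential algebra of every finite group over every ring $R$ (Theorem~\ref{essential}). We classify the simple functors for every $\ell$ (Theorem~\ref{simple}), and compute their evaluations for $\ell\neq p$ (Theorem~\ref{evaluation}). When $\ell\notin\{0,p\}$ there are two parameters which do not occur in \cite{BY22,BY24}: an $\ell$-subgroup $Q$ of $C_{\Aut(L)}(u)$, and a class in $H^2(Q,k^\times)$.

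We also prove that, up to $p$-permutation equivalence, there are only finitely many blocks with a given defect group (Theorem~\ref{finite}). This is Puig's finiteness conjecture with $p$-permutation equivalence in place of splendid Morita equivalence. It strengthens the finiteness theorem of \cite{BY22}, which concerns functorial equivalence over a field of characteristic $0$. A proof of Donovan's conjecture has been announced in \cite{Donovan}. That statement is about Morita equivalences, which need not be given by $p$-permutation bimodules. We use neither it nor the classification of finite simple groups.

\section{Preliminaries}

Modules for group algebras over $k$ are finite dimensional. We write $c_g$ for conjugation by $g$, put $G^\vee=\Hom(G,k^\times)$, and write $k_\mu$ for the module afforded by $\mu\in G^\vee$. For $Y\le G\times H$, the projections of $Y$ are $p_1(Y)$ and $p_2(Y)$, and its intersections with the two factors are $k_1(Y)$ and $k_2(Y)$. Thus $p_1(Y)/k_1(Y)\cong p_2(Y)/k_2(Y)$. The subgroup $Y$ is \emph{twisted diagonal} if $k_1(Y)=k_2(Y)=1$.

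Let $T(G)$ be the split Grothendieck ring of $p$-permutation $kG$-modules, and let $M[P]$ be the Brauer quotient of $M$ at a $p$-subgroup $P$. We use the following facts from \cite{Broue}. The map $M\mapsto M[P]$ is a bijection, on isomorphism classes, from the indecomposable $p$-permutation modules with vertex $P$ to the indecomposable projective $k[N_G(P)/P]$-modules. For such an $M$ we have $M[P']\ne0$ if and only if $P'$ is conjugate to a subgroup of $P$. Moreover $\Ind_{N_G(P)}^GM[P]$ is the direct sum of $M$ and of modules with vertices properly contained in $P$.

A $(kG,kH)$-bimodule is a $k(G\times H)$-module by $(g,h)m=gmh^{-1}$. We call it \emph{diagonal} if it is a $p$-permutation module whose indecomposable summands have twisted diagonal vertices. These bimodules span $\TD(G,H)$, the group of morphisms from $H$ to $G$. Composition is the tensor product, and we write it as a product. The $k$-dual $M\mapsto M^\circ$ is an involution which reverses composition. Induction, and restriction $\Res_\gamma$ along a homomorphism $\gamma$ whose kernel is a $p'$-group, are given by diagonal bimodules.

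The rule $V\mapsto\wt V=\Ind_{\Delta(G)}^{G\times G}V$ is a ring homomorphism $T(G)\to\TD(G,G)$, and $\wt V$ acts on $T(G)$ as multiplication by $V$. For $M\in\TD(G,H)$, $V\in T(G)$ and $V'\in T(H)$ we have
\begin{equation}\label{tilde}
\wt V\,M=\Inf_G^{G\times H}V\otimes_kM,\qquad M\,\wt{V'}=M\otimes_k\Inf_H^{G\times H}V'.
\end{equation}

A finite group is \emph{$p$-by-nilpotent} if it has a normal Sylow $p$-subgroup with nilpotent quotient. The next lemma is a form of Dress's induction theorem; see \cite{BK}, and its use in \cite[Section 3]{BY24}.

\begin{lemma}\label{induction}
Let $M$ be an indecomposable $p$-permutation $kG$-module with vertex $P$, and let $Z$ be a central $p'$-subgroup of $G$, acting on $M$ by $\lambda\in Z^\vee$. In $T(G)$, the module $M$ is an integral combination of modules $\Ind_Y^Gk_\mu$, where $Y$ is $p$-by-nilpotent, $O_p(Y)\le P$, $Z\le Y$ and $\mu|_Z=\lambda$.
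\end{lemma}
\begin{proof}
First ignore $Z$. By induction on $|P|$ it suffices to treat $\Ind_{N_G(P)}^GE$, where $E$ is a projective module for $N=N_G(P)/P$. By Brauer's theorem, the trivial Brauer character of $N$ is an integral combination of Brauer characters induced from nilpotent subgroups. Tensoring with $E$ expresses $E$ in terms of modules induced from projective modules of nilpotent subgroups. A projective module of a nilpotent group is induced from its Hall $p'$-subgroup, which is monomial. So $E$ is an integral combination of modules induced from linear characters of nilpotent $p'$-subgroups of $N$, and we take the preimages $Y$ of these subgroups.

Finally, $\Ind_Y^{YZ}k_\mu$ is a sum of one-dimensional modules, so we may replace $Y$ by $YZ$. The terms on which $Z$ does not act by $\lambda$ add up to zero.
\end{proof}

It follows that $\TD(G,H)$ is spanned by the bimodules $[Y,\mu]=\Ind_Y^{G\times H}k_\mu$, where $Y$ is $p$-by-nilpotent and $k_1(Y)$, $k_2(Y)$ are $p'$-groups. If $p_1(Y)\le U\le G$, then $[Y,\mu]$ lies in $\Ind_U^G\,\TD(U,H)$.

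Let $\cC$ be the category obtained from $\ZZ pp_k^\Delta$ by adjoining finite direct sums and images of idempotents, and write $\TD(X,X')=\Hom_\cC(X',X)$. A central idempotent $b$ of $kG$ defines a summand $(G,b)$ of $G$ in $\cC$, with identity $kGb$. Diagonal $p$-permutation functors extend canonically to $\cC$. We say that a morphism \emph{factors through} a class of objects if it is a sum of morphisms each of which factors through a member of the class.

We recall the construction of simple functors from \cite{Bouc96}. If $F$ is a simple functor over $\FF$ and $F(X)\neq0$, then $F(X)$ is a simple $\FFTD(X,X)$-module. Each simple module $W$ arises in this way from a unique simple functor $S_{X,W}$, and $S_{X,W}(X')$ is the image of the map
\begin{equation}\label{image}
\FFTD(X',X)\otimes_\FF W\to\Hom_\FF\big(\FFTD(X,X'),W\big),\qquad x\otimes w\mapsto\big(y\mapsto (yx)w\big).
\end{equation}

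\section{The Essential Algebra}

The \emph{essential algebra} $\cE_R(G)$ is the quotient of $R\TD(G,G)$ by the ideal of morphisms which factor through groups of smaller order. We first study a similar quotient for certain twisted group algebras. A comparable use of faithful central characters occurs in the theory of fibered biset functors \cite{BC}.

\begin{definition}
A \emph{reduced object} is an object $X=(H,e_\lambda)$ of $\cC$, where $H$ is $p$-by-nilpotent, $Z=O_{p'}(H)$ is central in $H$, and $e_\lambda\in kZ$ is the idempotent of a faithful character $\lambda\in Z^\vee$. We put $L=O_p(H)$, $\sur X=H/Z$, $|X|=|\sur X|$ and $kX=kHe_\lambda$.
\end{definition}

We keep this notation whenever $X$ is reduced. We have $C_H(L)=Z(L)\times Z$ and $\sur X=L\rtimes B$, where $B$ is a nilpotent $p'$-subgroup of $\Aut(L)$. The group $X^*=k^\times He_\lambda$ is a central extension of $\sur X$ by $k^\times$, and $kX$ is the associated twisted group algebra. Since $k^\times$ is uniquely $p$-divisible, the class $\alpha$ of this extension lies in $H^2(\sur X,k^\times)=H^2(B,k^\times)$. We call $(L,B,\alpha)$ the \emph{invariants} of $X$. As $\alpha^n=1$ exactly when $\lambda^n$ extends to $H$, the order of $\alpha$ is
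\begin{equation}\label{order}
|\alpha|=|Z\cap[H,H]|.
\end{equation}
Conversely, a class of order $n$ is represented by a cocycle whose values are $n$-th roots of unity. So every such triple $(L,B,\alpha)$ comes from a reduced object with $|Z|=|\alpha|$.

A \emph{graded isomorphism} $\sigma:X'\to X$ of reduced objects is a group isomorphism $X'^*\to X^*$ which is the identity on $k^\times$. It extends to an algebra isomorphism $kX'\to kX$. It maps $L'e_{\lambda'}$ onto $Le_\lambda$, these being the sets of $p$-elements. Hence $kX$, with $kX'$ acting on the right through $\sigma$, is a diagonal bimodule $[\sigma]$. We have $[\sigma][\sigma']=[\sigma\sigma']$, so $[\sigma]$ is an isomorphism in $\cC$. By the Schur--Zassenhaus theorem, $X'$ and $X$ are graded isomorphic if and only if some isomorphism $L'\to L$ carries $(B',\alpha')$ to $(B,\alpha)$.

The decomposition in the next lemma is the usual Clifford theory of blocks with a normal defect group (compare \cite{Kuls}). We also need control of the orders.

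\begin{lemma}\label{clifford}
Let $G$ be $p$-by-nilpotent, $P=O_p(G)$ and $K=O_{p'}(G)$. In $\cC$, the group $G$ is a direct sum of reduced objects $X=(H,e_\lambda)$ such that $L\cong P$, $|X|\le|G/K|$ and $|H|\le|G|$, and such that $|H|=|G|$ can occur only if $K$ is cyclic and contained in $Z(G)\cap[G,G]$.
\end{lemma}
\begin{proof}
Let $\rho:K\to\mathrm{GL}_d(k)$ be irreducible, with central idempotent $e_\rho$ and stabilizer $G_\rho$. Let $b$ be the sum of the $G$-conjugates of $e_\rho$. Then $G$ is the direct sum of the objects $(G,b)$ obtained in this way. Let $i$ be a primitive idempotent of $kKe_\rho$, so that $kGikG=kGb$.

Identify $kKe_\rho$ with $M_d(k)$. For $g\in G_\rho$ choose $r_g\in\mathrm{GL}_d(k)$ inducing the same automorphism of this algebra as $g$. We can arrange that $\det r_g=1$ on a transversal of $K$, and that $r_{\kappa g}=\rho(\kappa)r_g$ for $\kappa\in K$. The element $z_g=r_g^{-1}g$ depends only on $Kg$ and centralizes $kKe_\rho$. The elements $iz_g$ form a basis of $ikGi$, and
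\[
z_gz_h=\alpha(g,h)z_{gh},\qquad r_{gh}=\alpha(g,h)r_gr_h
\]
for a cocycle $\alpha$ of $G_\rho/K$. Now $G_\rho/K=P\rtimes B$ with $B$ faithful on $P$. So $ikGi\cong kX$ for a reduced object $X$ with invariants $(P,B,\alpha)$ and with $|Z|=|\alpha|$, where $|\alpha|$ is the order of the cohomology class.

Since $P$ centralizes $K$, this isomorphism maps $Pi$ onto $Le_\lambda$, and $kGi$ and $ikG$ are summands of $kG$ as $(kP,kP)$-bimodules. They are therefore diagonal. As they give a Morita equivalence between $kGb$ and $kX$, we get $(G,b)\cong X$ in $\cC$.

Let $m=|\det\rho(K)|$. Taking determinants gives $\alpha(g,h)^d\in\det\rho(K)$, so $|\alpha|\le dm$. Choose a cyclic subgroup $C\le K$ with $\det\rho(C)=\det\rho(K)$. Then $m\le|C|$. Also $d\le|K:C|$, because $\rho$ is a summand of some $\Ind_C^Kk_\nu$. Thus $|\alpha|\le|K|$, and $|H|=|G_\rho/K|\,|\alpha|\le|G|$.

Suppose that equality holds. Then $G_\rho=G$, $m=|C|$ and $\rho=\Ind_C^Kk_\nu$. So $K_0=\ker(\det\rho)$ is a normal complement of $C$ in $K$, and the restriction of $\rho$ to $K_0$ is regular. By Clifford's theorem all its constituents are trivial, whence $K_0=1$. Hence $\rho$ is a faithful $G$-stable linear character, and $K$ is cyclic and central. Now $(G,b)$ is itself reduced, and \eqref{order} gives $|K|=|\alpha|=|K\cap[G,G]|$.
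\end{proof}

\begin{corollary}\label{generate}
Let $b$ be a block idempotent of $kG$ with defect group $D$. Then $(G,b)$ is a summand of a finite direct sum of reduced objects with $|L|\le|D|$. In particular, a functor which vanishes on all reduced objects is zero.
\end{corollary}
\begin{proof}
The bimodule $kGb$ has vertex $\Delta(D)$. By Lemma~\ref{induction} it factors through $p$-by-nilpotent groups whose Sylow $p$-subgroups have order at most $|D|$. Apply Lemma~\ref{clifford} to these groups.
\end{proof}

For $X$ reduced and $X'$ any object of $\cC$, let $I(X,X')\subseteq\TD(X,X')$ consist of the morphisms which factor through the reduced objects $X''$ with $|X''|<|X|$.

\begin{lemma}\label{ideal}
Let $X=(H,e_\lambda)$ be reduced.
\begin{enumerate}[(i)]
\item We have $I(X,X')=\sum_Ue_\lambda\Ind_U^H\,\TD(U,X')$, where $U$ runs over the maximal subgroups of $H$ containing $Z$.
\item If $X'$ is reduced and $|X'|\le|X|$, then $\TD(X,X')$ is spanned by $I(X,X')$ and the bimodules $[\sigma]$ of the graded isomorphisms $\sigma:X'\to X$.
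\end{enumerate}
\end{lemma}
\begin{proof}
Let $I'(X,X')$ be the sum in (i). By Lemma~\ref{clifford}, each $U$ is a sum of reduced objects $X''$ with $|X''|\le|U/Z|<|X|$. So $I'\subseteq I$.

Let $X'=(H',e_{\lambda'})$ be reduced with $|X'|\le|X|$. By Lemma~\ref{induction}, the group $\TD(X,X')$ is spanned by bimodules $[Y,\mu]$, where $Y\ge Z\times Z'$ and $\mu$ extends $\lambda\times\lambda'^{-1}$. If $p_1(Y)\neq H$, then $[Y,\mu]\in I'(X,X')$. If $p_1(Y)=H$, then $k_1(Y)$ is a normal $p'$-subgroup of $H$, so it equals $Z$, and
\[
|X|=|p_2(Y)/k_2(Y)|\le|X'|.
\]
This forces $|X'|=|X|$, $p_2(Y)=H'$ and $k_2(Y)=Z'$. The rule $h'e_{\lambda'}\mapsto\mu(h,h')^{-1}he_\lambda$, for $(h,h')\in Y$, then defines a graded isomorphism $\sigma$. The generator $e_\lambda$ of $[\sigma]$ spans a copy of the $kY$-module $k_\mu$, and comparing dimensions gives $[Y,\mu]=[\sigma]$.

This proves (ii). It also shows that $\TD(X,X')=I'(X,X')$ when $|X'|<|X|$, which gives $I\subseteq I'$ for all objects.
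\end{proof}

Let $\Out(X)$ be the group of graded automorphisms of $X$ modulo the inner automorphisms of $X^*$. We let $\theta\in B^\vee=\sur X^\vee$ act on $X^*$ by $x\mapsto\theta(x)^{-1}x$, so that $[\theta]=\wt{k_\theta}\,e_\lambda$. These are all the graded automorphisms which induce the identity on $\sur X$. Put
\[
N_0=(Z(L)\times1)\Delta(H),\qquad N=N_{H\times H}(\Delta(L))=N_0\times(Z\times1).
\]
A group written as a subscript on a module will denote coinvariants.

\begin{lemma}\label{mult}
The bimodule $kX$ is indecomposable, and its multiplicity in a diagonal $(kX,kX)$-bimodule $M$ is
\[
\mult(M)=\dim_kM[\Delta(L)]_{N_0}.
\]
The bimodules $[\sigma]$, for $\sigma\in\Out(X)$, are pairwise non-isomorphic. There is an exact sequence $1\to B^\vee\to\Out(X)\to\Out(\sur X)_\alpha\to1$, whose last term is the stabilizer of $\alpha$.
\end{lemma}
\begin{proof}
The block idempotents of $kH$ lie in $kC_H(L)$, and $kC_H(L)e_\lambda\cong kZ(L)$ is local. So $kX$ is a block, with defect group $L$. Its Brauer quotient $kZ(L)e_\lambda$ at $\Delta(L)$ is a transitive permutation module for $N_0$. It is therefore the projective cover of the trivial module of $N_0/\Delta(L)$.

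The group $\Delta(L)$ is maximal among twisted diagonal $p$-subgroups. Hence, if $M$ is indecomposable and $M[\Delta(L)]\neq0$, then $M$ has vertex $\Delta(L)$. As $Z\times1$ acts by $\lambda$, the module $M[\Delta(L)]$ is then indecomposable projective for $N_0/\Delta(L)$, and it determines $M$. The formula follows.

If $\sigma$ is inner, then $[\sigma]\cong kX$. Conversely, suppose that $[\sigma]\cong kX$. Comparing vertices, we may change $\sigma$ by an inner automorphism so that it is the identity on $L$. Since $C_{\sur X}(L)=Z(L)$, it then induces the identity on $\sur X/Z(L)$. Since $H^1(B,Z(L))=0$, it induces an inner automorphism of $\sur X$. So we may assume that $\sigma=\theta\in B^\vee$. The Brauer quotient of $[\theta]$ is $k_\theta\otimes kZ(L)e_\lambda$, and its $N_0$-coinvariants vanish unless $\theta=1$. This proves the second assertion, and shows that $B^\vee$ embeds in $\Out(X)$. Finally, an automorphism of $\sur X$ lifts to a graded automorphism exactly when it fixes $\alpha$.
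\end{proof}

For $\Theta\le B^\vee$ put $\Theta^+=\sum_{\theta\in\Theta}\theta$. Let $\nn$ be the ideal of $R\Out(X)$ generated by the elements $\Theta^+$ with $|\Theta|$ prime.

\begin{prop}\label{top}
Let $X$ be reduced. The map $\varepsilon(M)=\sum_{\sigma\in\Out(X)}\mult(M[\sigma]^{-1})\,\sigma$ induces a ring isomorphism
\[
\TD(X,X)/I(X,X)\cong\ZZ\Out(X)/\nn,
\]
whose inverse is induced by $\sigma\mapsto[\sigma]$.
\end{prop}
\begin{proof}
By Lemma~\ref{ideal}, the ring homomorphism $\ZZ\Out(X)\to\TD(X,X)/I(X,X)$ is onto. If $\Theta$ has prime order and $U\le H$ is the common kernel of its elements, then $\Theta^+$ maps to $e_\lambda\Ind_U^H\Res^H_U\in I(X,X)$. The coefficient of $\sigma$ in $\varepsilon(M)$ is the multiplicity of $[\sigma]$ in $M$. So $\varepsilon$ is left $\ZZ\Out(X)$-linear and $\varepsilon([\sigma])=\sigma$. It remains to show that $\varepsilon(I(X,X))\subseteq\nn$.

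Let $M=\Ind_U^HM'$, where $U$ is as in Lemma~\ref{ideal}(i) and $M'$ is a diagonal $(kUe_\lambda,kX)$-bimodule. If $L\not\le U$, the summands of $M$ have vertices of order less than $|L|$, and $\varepsilon(M)=0$. If $L\le U$, then $U$ is normal of prime index different from $p$, because $B$ is a nilpotent $p'$-group. For $\theta\in\Theta=(H/U)^\vee$ we have $[\theta]M\cong k_\theta\otimes M\cong M$. So $\varepsilon(M)$ is fixed by $\Theta$, and lies in $\Theta^+\ZZ\Out(X)$.
\end{proof}

When $\ell=0$, we agree that every finite group is an $\ell'$-group and that $\ell$-groups are trivial.

\begin{lemma}\label{character}
A homomorphism $\omega:B^\vee\to\FF^\times$ annihilates all the $\Theta^+$ with $|\Theta|$ prime if and only if it is faithful on the $\ell'$-part of $B^\vee$. Such an $\omega$ exists if and only if the $\ell'$-part of $B$ is cyclic.
\end{lemma}
\begin{proof}
We have $\omega(\Theta^+)=0$ if and only if $|\Theta|=\ell$ or $\omega|_\Theta\neq1$. For the second assertion, note that a nilpotent group with cyclic abelianization is cyclic.
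\end{proof}

\begin{theorem}\label{essential}
The algebra $\cE_R(G)$ is nonzero if and only if $G=L\rtimes E$ for a $p$-group $L$ and a $p'$-group $E$ such that
\begin{enumerate}[(a)]
\item $Z=C_E(L)$ is cyclic and contained in $Z(E)\cap[E,E]$;
\item $E$ is cyclic, or is the direct product of a cyclic group and a $q$-group for some prime $q$ which is not invertible in $R$.
\end{enumerate}
In that case, let $X_1,\dots,X_r$ represent the graded isomorphism classes of the objects $(G,e_\lambda)$ with $\lambda\in Z^\vee$ faithful, and let $n_j$ be the number of $\lambda$ belonging to $X_j$. Then
\[
\cE_R(G)\cong\prod_{j=1}^rM_{n_j}\big(R\Out(X_j)/\nn\big).
\]
\end{theorem}
\begin{proof}
If $\cE_R(G)\neq0$, then $G$ is $p$-by-nilpotent by Lemma~\ref{induction}, and (a) holds by Lemma~\ref{clifford}. So assume that $G=L\rtimes E$ is $p$-by-nilpotent and satisfies (a). We have $G=\bigoplus_{\lambda\in Z^\vee}(G,e_\lambda)$. If $\lambda$ is not faithful, then $(G,e_\lambda)$ is a summand of the smaller group $G/\ker\lambda$.

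Let $\lambda$ be faithful and put $X=(G,e_\lambda)$. We claim that
\begin{equation}\label{smaller}
\TD(X,G')=I(X,G')\quad\text{whenever }|G'|<|G|.
\end{equation}
It suffices to show that $p_1(Y)\neq G$ for every $[Y,\mu]\in\TD(X,G')$ with $Z\times1\le Y$. Suppose that $p_1(Y)=G$, so that $k_1(Y)=Z$. A generator $z$ of $Z$ lies in $[G,G]$, so some $(z,h)$ lies in $[Y,Y]$. Then $h\in k_2(Y)$ and $\mu(1,h)=\lambda(z)^{-1}$, which gives $|k_2(Y)|\ge|Z|$. Hence $|G'|\ge|p_2(Y)|=|G/Z|\,|k_2(Y)|\ge|G|$, a contradiction.

By \eqref{smaller} and Lemma~\ref{ideal}(i), a morphism to $X$ factors through groups of order less than $|G|$ exactly when it lies in $I(X,-)$. Therefore
\[
\cE_\ZZ(G)=\bigoplus_{X,X'}\TD(X,X')/I(X,X'),
\]
where $X$ and $X'$ run over the objects $(G,e_\lambda)$ with $\lambda$ faithful. By Lemma~\ref{ideal}(ii) a term vanishes unless $X$ and $X'$ are graded isomorphic. Since $\cE_R(G)=R\otimes\cE_\ZZ(G)$, Proposition~\ref{top} gives the product formula.

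Each $R\Out(X_j)/\nn$ is free of positive rank over the commutative ring $RB^\vee/(\Theta^+)_\Theta$, where $B=E/Z$. This ring is nonzero if and only if it maps to an algebraically closed field. By Lemma~\ref{character}, this means that $R$ maps to a field of some characteristic $\ell$ for which the $\ell'$-part of $B$ is cyclic. The nilpotent groups $B$ and $E$ have the same abelianization by (a), so this is condition (b).
\end{proof}

\section{Simple functors}

If $\ell>0$, let $\KK$ be an algebraic closure of the fraction field of the ring of Witt vectors of $\FF$, and let $\cO$ be its valuation ring. It is a henselian local ring with residue field $\FF$. If $\ell=0$, put $\cO=\KK=\FF$. We identify the roots of unity of $k$ with the $p'$-roots of unity of $\cO$, and write a bar for reduction to $\FF$.

A \emph{$\DD$-pair} $(L,u)$ consists of a finite $p$-group $L$ and a $p'$-element $u\in\Aut(L)$. An isomorphism of $\DD$-pairs is a group isomorphism intertwining the two automorphisms. We write $L\gen u$ for $L\rtimes\gen u$.

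\begin{definition}
A \emph{datum} is a quadruple $\xi=(L,u,Q,\alpha)$, where $(L,u)$ is a $\DD$-pair with $u$ an $\ell'$-element, $Q$ is an $\ell$-subgroup of $C_{\Aut(L)}(u)$ of order prime to $p$, and $\alpha\in H^2(Q,k^\times)$. Put $B=\gen u\times Q$, so that $H^2(B,k^\times)=H^2(Q,k^\times)$. We denote by $X_\xi$ a reduced object with invariants $(L,B,\alpha)$, and by $\Gamma_\xi$ the subgroup of $\Out(L\rtimes B)$ which fixes the coset $uL$ and the class $\alpha$.
\end{definition}

An isomorphism of data is an isomorphism of the $p$-groups respecting the other three entries. If $\ell\in\{0,p\}$, then $Q=1$. Whenever $Q=1$, the group $\Gamma_\xi$ is the group $\Out(L,u)$ of \cite{BY22}, formed by the outer automorphisms of $L\gen u$ which fix the conjugacy class of $u$. It is the quotient of $C_{\Aut(L)}(u)$ by the subgroup generated by $u$ and the $c_x$ with $x\in C_L(u)$. So if $\ell\ne p$ and $u$ is an $\ell'$-element, the orders of $\Out(L,u)$ and $C_{\Aut(L)}(u)$ have the same $\ell$-part.

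Let $\wt\Gamma_\xi$ be the preimage of $\Gamma_\xi$ in $\Out(X_\xi)$, and let $\hat u$ be a lift of $u$ to $X_\xi^*/L$. It is central, since $u$ and $Q$ have coprime orders. For $\sigma\in\wt\Gamma_\xi$ write $\sigma(\hat u)=\zeta_\sigma^{-1}\hat u$ with $\zeta_\sigma\in k^\times$. Then $\omega_u(\sigma)=\sur{\zeta_\sigma}$ defines a homomorphism $\wt\Gamma_\xi\to\FF^\times$. It does not depend on $\hat u$, and $\omega_u(\theta)=\sur{\theta(u)}$ for $\theta\in B^\vee$. For a simple $\FF\Gamma_\xi$-module $V$ put
\[
W_{\xi,V}=\Ind_{\wt\Gamma_\xi}^{\Out(X_\xi)}(\omega_u\otimes V).
\]

\begin{theorem}\label{simple}
The module $W_{\xi,V}$ is simple and is annihilated by $\nn$, so it defines a simple functor $S_{\xi,V}=S_{X_\xi,W_{\xi,V}}$. This gives a bijection between the isomorphism classes of pairs $(\xi,V)$ and those of simple diagonal $p$-permutation functors over $\FF$. Moreover $S_{\xi,V}$ vanishes on the reduced objects $X'$ with $|X'|<|X_\xi|$.
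\end{theorem}
\begin{proof}
Let $F$ be simple. By Corollary~\ref{generate} there is a reduced object $X$ with $F(X)\neq0$. Choose one with $|X|$ minimal. Then $I(X,X)$ annihilates $W=F(X)$. So $W$ is a simple $\FF\Out(X)/\nn$-module by Proposition~\ref{top}, and $F\cong S_{X,W}$.

Conversely, let $W$ be any simple $\FF\Out(X)/\nn$-module. Suppose that $X'$ is reduced, is not graded isomorphic to $X$, and has $|X'|\le|X|$. Then $\TD(X,X')=I(X,X')$ by Lemma~\ref{ideal}, and \eqref{image} gives $S_{X,W}(X')=0$. It follows that simple functors correspond bijectively to the pairs $(X,W)$ up to graded isomorphism.

Now apply Clifford theory to $B^\vee\unlhd\Out(X)$. A simple $\FF\Out(X)$-module is semisimple over $B^\vee$, and is annihilated by $\nn$ exactly when its constituents are as in Lemma~\ref{character}. This means that $B=\gen u\times Q$, with $u$ an $\ell'$-element and $Q$ an $\ell$-group, and that one constituent is $\theta\mapsto\sur{\theta(u)}$. The constituent determines $u$, hence a datum $\xi$. Its stabilizer is $\wt\Gamma_\xi$, and $\omega_u$ extends it to this stabilizer. The simple modules lying over it are therefore the $W_{\xi,V}$, each occurring once. The constituent is unique up to the action of $\Out(X)$, and the construction of $\omega_u$ commutes with graded isomorphisms. So the classes of pairs $(X,W)$ correspond to those of pairs $(\xi,V)$.
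\end{proof}

\begin{remark}
For $\ell\in\{0,p\}$ this is a parametrization by triples $(L,u,V)$, as in \cite{BY22,BY24}. In other characteristics a simple functor can have non-isomorphic minimal groups, as happens for fibered biset functors \cite{BC}. Take $p=3$, $\ell=2$, $L=C_3\times C_3$ and $u=1$. Let $Q$ be the group of diagonal matrices in $\mathrm{GL}_2(3)$, and let $\alpha\neq1$. Then $X_\xi$ is a summand of both $L\rtimes D_8$ and $L\rtimes Q_8$, and by \eqref{smaller} the functor $S_{\xi,V}$ vanishes on all groups of order less than $72$.
\end{remark}

For $X$ reduced, let $\cB(G,X)$ be the set of isomorphism classes of indecomposable diagonal $(kG,kX)$-bimodules with vertices of order $|L|$. The group $\Out(X)$ acts on it by composition on the right. Let $\Sigma_M$ be the stabilizer of $M$. The following formula has the same shape as Webb's formula for global Mackey functors \cite{Webb}. Cartan matrices enter the proof as they do for the trivial pair in \cite{BY20}.

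\begin{theorem}\label{evaluation}
Suppose that $\ell\neq p$. For every finite group $G$,
\[
S_{\xi,V}(G)\cong\bigoplus_M\Big(\sum_{\sigma\in\Sigma_M}\sigma\Big)W_{\xi,V},
\]
where $M$ runs over representatives of the $\Out(X_\xi)$-orbits on $\cB(G,X_\xi)$.
\end{theorem}
\begin{proof}
Write $X=X_\xi=(H,e_\lambda)$, $W=W_{\xi,V}$ and $\cB=\cB(G,X)$. For diagonal $(kG,kX)$-bimodules $M$ and $M'$ put $\beta(M,M')=\mult(M^\circ M')$. We first compute this form.

For an embedding $\pi:L\to G$ put $\Delta_\pi=\{(\pi(x),x):x\in L\}$ and $N_\pi=N_{G\times H}(\Delta_\pi)$. Let $N'_\pi\le N$ consist of the $(h,h')$ for which there is $g\in G$ with $(g,h),(g,h')\in N_\pi$. By \cite[Corollary 7.4(b)]{BP}, restated in \cite[Proposition 2.4]{BY22}, we have
\[
(M^\circ M')[\Delta(L)]\cong\bigoplus_\pi\Ind_{N'_\pi}^N\big(M[\Delta_\pi]^\circ\otimes_{kC_G(\pi(L))}M'[\Delta_\pi]\big).
\]
Here the $\Delta_\pi$ are taken up to $G\times H$-conjugacy, and $(h,h')$ acts on the two factors through $(g,h)$ and $(g,h')$. We have $N=N_0N'_\pi$ and $N_0\cap N'_\pi=(Z(L)\times Z(L))\Delta(p_2(N_\pi))$. So Lemma~\ref{mult} and Mackey's formula give
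\[
\beta(M,M')=\sum_\pi\dim_k\Big(\big(M[\Delta_\pi]^\circ\big)_{1\times Z(L)}\otimes_kM'[\Delta_\pi]_{1\times Z(L)}\Big)_{N_\pi},
\]
where $M[\Delta_\pi]^\circ$ is now regarded as the contragredient $kN_\pi$-module. For indecomposable $M$ and $M'$, this vanishes unless they have a common vertex $\Delta_\pi$.

Let $M'$ run over the elements of $\cB$ with vertex $\Delta_\pi$. Since $1\times Z(L)$ is a normal $p$-subgroup, $M'[\Delta_\pi]_{1\times Z(L)}$ runs once over the indecomposable projective modules of $N_\pi/\Delta_\pi(1\times Z(L))$ on which $1\times Z$ acts by $\lambda^{-1}$. Likewise the first factor runs over their duals. So, up to the order of its rows, the matrix of $\beta$ on $\cB$ is a direct sum of Cartan matrices of blocks of finite groups. By Brauer's theorem its determinant is a power of $p$ up to sign. Thus $\beta$ is nondegenerate on $\FF\cB$.

By Proposition~\ref{top}, the map \eqref{image} sends $M'\otimes w$ to
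\[
M^\circ\mapsto\sum_{\sigma\in\Out(X)}\beta(M,M'[\sigma]^{-1})\,\sigma w.
\]
Only $M,M'\in\cB$ contribute. By nondegeneracy, its image is isomorphic to the image of the endomorphism $M'\otimes w\mapsto\sum_\sigma M'[\sigma]^{-1}\otimes\sigma w$ of $\FF\cB\otimes W$. An invariant element of this space is determined by its components at orbit representatives, and the formula follows.
\end{proof}

\section{$\DD$-pairs}

A \emph{pair of $G$} is a pair $(P,s)$ with $P$ a $p$-subgroup of $G$ and $s$ a $p'$-element of $N_G(P)$. Let $\tau_{P,s}:\cO T(G)\to\cO$ send a module $M$ to the Brauer character of $M[P]$ at $s$, and let $\sur\tau_{P,s}:\FF T(G)\to\FF$ be its reduction. By \cite{BT}, the $\tau_{P,s}$ identify $\KK T(G)$ with the algebra of conjugation invariant functions on pairs. We have
\[
\tau_{P,s}(\Res_\gamma x)=\tau_{\gamma(P),\gamma(s)}(x),\qquad
\tau_{P,s}(\Ind_Y^Gx)=\sum_{g\in[G/Y],\ (P\gen s)^g\le Y}\tau_{P^g,s^g}(x),
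\]
where $\gamma$ is any group homomorphism. The subspace $\KK\TD(G,H)$ consists of the functions supported on the pairs whose $p$-subgroup is twisted diagonal \cite[Lemma 2.5]{BY20}.

\begin{definition}
The \emph{core} of a pair $(P,s)$ of $G$ is $(P,s_{\ell'})$ if $\ell\neq p$, and $([P,s],s)$ if $\ell=p$. Here $s_{\ell'}$ is the $\ell'$-part of $s$. The core of a $\DD$-pair is defined in the same way. A pair of either kind is \emph{$\ell$-perfect} if it equals its core. The \emph{type} of a pair of $G$ with core $(P_0,s_0)$ is the isomorphism class of the $\DD$-pair $(P_0,c_{s_0})$.
\end{definition}

Cores and types are $\ell$-perfect, and $(P,s)$ is $\ell$-perfect if and only if $O^\ell(P\gen s)=P\gen s$. The type of $(P,s)$ depends only on the $\DD$-pair $(P,c_s)$. The next lemma is the analogue for $T(G)$ of Dress's theorem on the Burnside ring \cite{Dress}. We do not claim it as new (compare \cite{Deiml}), but we include a proof.

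\begin{lemma}\label{spectrum}
We have $\sur\tau_{P,s}=\sur\tau_{P',s'}$ if and only if the two pairs have conjugate cores. The characteristic functions of the resulting classes of pairs are the primitive idempotents of $\cO T(G)$. Every algebra homomorphism $\FF T(G)\to\FF$ is of the form $\sur\tau_{P,s}$.
\end{lemma}
\begin{proof}
We may assume that $\ell>0$. As $\cO$ is henselian, $\cO T(G)$ is a product of local algebras, each free over $\cO$. So the last two assertions follow from the first.

A pair $(P,s)$ and its core $(P_0,s_0)$ give the same map $\sur\tau$. For $\ell\neq p$ this holds because roots of unity of $\ell$-power order reduce to $1$. For $\ell=p$, the element $s$ centralizes $P/P_0$. So each eigenspace of $s$ on $M[P_0]$ is a permutation module for $P/P_0$, and its dimension is congruent modulo $p$ to that of its Brauer quotient at $P/P_0$.

It remains to show that $\ell$-perfect pairs with $\sur\tau_{P,s}=\sur\tau_{P',s'}$ are conjugate. Put $J=P\gen s$. For a $G$-set $\Omega$ we have $\tau_{P,s}(k\Omega)=|\Omega^J|$. By \cite{Dress}, the Burnside algebra of $G$ over $\ZZ_{(\ell)}$ has an element whose number of $J'$-fixed points is $1$ if $O^\ell(J')$ is conjugate to $J$, and $0$ otherwise. So after conjugation $P'\gen{s'}=J$, and then $P'=P$.

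Let $G_1=N_G(J)$, and let $d\in\cO T(G_1)$ be the image of the corresponding element for $G_1$. For $x\in T(G_1)$ the induction formula gives $\tau_{P,s}(\Ind_{G_1}^G(dx))=\tau_{P,s}(x)$, and similarly for $s'$. Thus $\sur\tau_{P,s}=\sur\tau_{P,s'}$ on $T(G_1)$. Take for $x$ the inflations of monomial modules of $G_1/P$. By Brauer's induction theorem, all ordinary characters of $G_1/P$ then take congruent values at $sP$ and $s'P$. These are $\ell'$-elements, so they are conjugate \cite[Theorem 8.20]{Isaacs}. By the Schur--Zassenhaus theorem, $s$ and $s'$ are conjugate in $G_1$.
\end{proof}

Let $(L,u)$ be an $\ell$-perfect $\DD$-pair. By the lemma, the characteristic function $f^G_{L,u}$ of the pairs of type $(L,u)$ lies in $\cO T(G)$. We use the same symbol for its image in $\FF T(G)$, and drop the subscript when it is clear. As $(L,u)$ varies, these are orthogonal idempotents with sum $1$, almost all zero. If $\gamma:G'\to G$ has $p'$-kernel, then $\Res_\gamma f^G=f^{G'}$. Let $\cF_{L,u}$ be the category of those functors $F$ over $\FF$ for which $\wt{f^G}$ acts as the identity on $F(G)$ for all $G$.

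\begin{prop}\label{components}
The category of diagonal $p$-permutation functors over $\FF$ is the product of the categories $\cF_{L,u}$, over the isomorphism classes of $\ell$-perfect $\DD$-pairs. For a datum $\xi=(L,u,Q,\alpha)$, the functor $S_{\xi,V}$ lies in the factor indexed by the core of $(L,u)$.
\end{prop}
\begin{proof}
For the first assertion it suffices to show that $\wt{f^G}x=x\wt{f^H}$ for $x\in\cO\TD(G,H)$. Let $(\Delta,(s,t))$ be a pair of $G\times H$ with $\Delta$ twisted diagonal. The $\DD$-pairs $(p_1(\Delta),c_s)$ and $(p_2(\Delta),c_t)$ are isomorphic. So the inflations of $f^G$ and $f^H$ agree at this pair, and \eqref{tilde} gives the equality.

Let $X=X_\xi=(H,e_\lambda)$, and let $w\neq0$ lie in the subspace $\omega_u\otimes V$ of $W_{\xi,V}$. We claim that for $x\in\FF T(\sur X)$, inflated to $H$, we have
\[
\wt x\,w=\sur\tau_{L,u}(x)\,w .
\]
By Lemma~\ref{induction} we may take $x=\Ind_Y^{\sur X}k_\mu$. If $Y=\sur X$, both sides are $\sur{\mu(u)}w$. If $Y\neq\sur X$, the left side vanishes by Lemma~\ref{ideal}(i). The right side vanishes unless $Y$ contains the normal subgroup $L\gen u$. In that case it is $|\sur X:Y|\,\sur{\mu(u)}w$, which is zero because the index is a nontrivial power of $\ell$. This proves the claim. The second assertion follows, since each $f^H$ is inflated from $f^{\sur X}$.
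\end{proof}

\begin{prop}\label{semisimple}
Let $(L,u)$ be $\ell$-perfect, and suppose that $p\,|\Out(L,u)|\neq0$ in $\FF$. Then $\cF_{L,u}$ is semisimple.
\end{prop}
\begin{proof}
The only datum belonging to this factor is $\xi=(L,u,1,1)$, and we may take $X=X_\xi=L\gen u$. A nonzero functor has a simple subquotient, so no nonzero object of $\cF_{L,u}$ vanishes at $X$. Hence $\FFTD(-,X)\wt{f^X}$ is a finitely generated projective generator. Evaluation at $X$ is therefore an equivalence from $\cF_{L,u}$ to the modules over $\Lambda=\wt{f^X}\FFTD(X,X)$.

A proper subgroup of $X$ has no pair of type $(L,u)$, so $\wt{f^X}I(X,X)=0$ by Lemma~\ref{ideal}(i). Thus $\Lambda$ is a quotient of $\FF\Out(X)$. Its simple modules $W_{\xi,V}$ are induced from the $\ell'$-group $\wt\Gamma_\xi$. So they are projective over $\FF\Out(X)$, hence over $\Lambda$, and $\Lambda$ is semisimple.
\end{proof}

\section{The functor $\FFTD$}

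Recall that $\FFTD(G)=\FF T(G)$, with bimodules acting by tensor product. For an $\ell$-perfect $\DD$-pair $(L,u)$, let $\be_{L,u}$ be the component of $\FFTD$ in $\cF_{L,u}$. Thus $\be_{L,u}(G)=f^G_{L,u}\,\FF T(G)$.

\begin{prop}\label{local}
The dimension of $\be_{L,u}(G)$ is the number of conjugacy classes of pairs of $G$ of type $(L,u)$. The endomorphism ring of $\be_{L,u}$ is local.
\end{prop}
\begin{proof}
The dimension is the rank of the summand $f^G\cO T(G)$, which we compute over $\KK$. In particular $\be_{L,u}(L\gen u)\neq0$.

An endomorphism $\varphi$ of $\be_{L,u}$ commutes with all $\wt x$. So at $G$ it is multiplication by $a_G=\varphi(f^G)$, and $\Res_\gamma a_G=a_{G'}$ whenever $\gamma:G'\to G$ has $p'$-kernel. Put $c(\varphi)=\sur\tau_{L,u}(a_{L\gen u})$. This defines a ring homomorphism $c$ onto $\FF$.

Let $(P,s)$ be a pair of $G$ of type $(L,u)$, with core $(P_0,s_0)$. There is a homomorphism $P_0\gen{s_0}\to L\gen u$ with $p'$-kernel which sends $(P_0,s_0)$ to $(L,u)$. Together with the inclusion in $G$, it gives
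\[
\sur\tau_{P,s}(a_G)=\sur\tau_{P_0,s_0}(a_G)=c(\varphi).
\]
If $c(\varphi)\neq0$, Lemma~\ref{spectrum} now shows that each $a_G$ is a unit of the algebra $\be_{L,u}(G)$. So $\varphi$ is invertible.
\end{proof}

\begin{prop}\label{projective}
Suppose that $\ell\neq p$. Let $Q$ be a Sylow $\ell$-subgroup of $C_{\Aut(L)}(u)$, and put $\xi=(L,u,Q,1)$. Then $\be_{L,u}$ has finite length and is a projective cover of $S_{\xi,\FF}$.
\end{prop}
\begin{proof}
Only finitely many data $\xi'$ belong to $\cF_{L,u}$, and every nonzero subquotient of $\be_{L,u}$ is nonzero at one of the $X_{\xi'}$. The evaluations are finite dimensional, so the length is finite.

Put $A=\Aut(L)$ and $H=L\rtimes A$. Conjugation on $L$ gives a surjection $H\to A$ whose kernel $C_H(L)$ is a $p$-group. So the $p'$-elements of $H$ over a given $p'$-element of $A$ form one $C_H(L)$-class. Let $z$ be the characteristic function of the pairs $(L,t)$ of $H$ of type $(L,u)$, where the first entry is the given normal subgroup $L$. It lies in $\cO T(H)$ by Lemma~\ref{spectrum}. We show that
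\[
\Phi:\FFTD(-,H)\,\wt z\to\be_{L,u},\qquad y\mapsto y\cdot z,
\]
is an isomorphism.

Let $0\neq x\in\be_{L,u}(G)$, and let $P$ be a vertex of largest order among those of the indecomposable modules occurring in $x$. The Brauer quotient at $P$ induces an algebra homomorphism from $\FF T(G)$ to the Grothendieck ring of all $k[N_G(P)/P]$-modules, taken modulo exact sequences and tensored with $\FF$. The image of $x$ is nonzero, because the Cartan matrix is invertible over $\FF$. The image of $f^G$ is zero unless $P\cong L$. Since $x=f^Gx$, we get $P\cong L$.

By Lemma~\ref{induction}, $x$ is therefore a combination of elements $f^G\Ind_Y^Gk_\mu=\Ind_Y^G(k_\mu f^Y)$, with $Y$ a $p$-by-nilpotent group and $|O_p(Y)|\le|L|$. If $f^Y\neq0$, then $O_p(Y)\cong L$. The action of a complement of $O_p(Y)$ then gives a homomorphism $\gamma:Y\to H$ with $p'$-kernel and $\gamma(O_p(Y))=L$, and we have $\Res_\gamma z=f^Y$. So the element above is $\Ind_Y^G\,\wt{k_\mu}\,\Res_\gamma\cdot z$, and $\Phi$ is onto.

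By \eqref{tilde}, the dimension of $\FFTD(G,H)\wt z$ is the number of conjugacy classes of pairs $(\Delta_\pi,(s,t))$ of $G\times H$, where $\pi:L\to G$ is an embedding and $(\pi(L),s)$ has type $(L,u)$. Fix a pair $(P,s)$ of $G$ of this type. The group $H$ is transitive on the isomorphisms $\pi:L\to P$. For a given $\pi$, the possible $t$ are the $p'$-elements over $\pi^{-1}c_s\pi$, and they form one $C_H(L)$-class. So this dimension equals $\dim\be_{L,u}(G)$, and $\Phi$ is an isomorphism.

Thus $\be_{L,u}$ is projective. Its endomorphism ring is local, so it is a projective cover of any simple quotient. By Yoneda's lemma, it remains to show that $\wt z\,S_{\xi,\FF}(H)\neq0$. Put $B=\gen u\times Q$, and take for $X_\xi$ the subgroup $X=L\rtimes B$ of $H$. Since $\Res^H_Xz=f^X$, we have
\[
y:=\Res^H_X\,\wt z\,\Ind_X^H=\wt{f^X}\,\Res_X^H\Ind_X^H .
\]
The idempotent $\wt{f^X}$ acts as the identity on $W_{\xi,\FF}$ by Proposition~\ref{components}. In Mackey's formula for $\Res_X^H\Ind_X^H$, the double cosets outside $N_H(X)$ contribute elements of $I(X,X)$. So $y$ acts on $W_{\xi,\FF}$ as $\sum_{a\in N_A(B)/B}c_a$.

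If $a$ centralizes $u$, then $c_a\in\wt\Gamma_\xi$ and $\omega_u(c_a)=1$. Otherwise $c_a$ moves the line $\omega_u$ to another summand of the induced module. The diagonal coefficient of $y$ at this line is therefore $|N_A(B)\cap C_A(u):B|$. This is nonzero in $\FF$ by the choice of $Q$. Hence $\wt z$ does not annihilate $S_{\xi,\FF}(H)$.
\end{proof}

\begin{prop}\label{charp}
If $\ell=p$, then $\FFTD$ has no simple subfunctor and no simple quotient.
\end{prop}
\begin{proof}
Given $G$, choose a cyclic $p$-group $C$ with $|C|>|G|$ and put $G'=G\times C$. Let $[Y,\mu]\in\TD(G,G')$. A Sylow $p$-subgroup of $Y$ embeds in $G$, so the image $C_0$ of $Y$ in $C$ is proper. Since $C$ is central, Mackey's formula shows that the restriction of $[Y,\mu]$ to $G\times G$ is a sum of $|C:C_0|$ isomorphic modules. This and the dual statement give
\[
\FFTD(G,G')\,\Ind_G^{G'}=0,\qquad\Res_G^{G'}\,\FFTD(G',G)=0.
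\]
Let $F$ be a simple functor with $F(G)\neq0$. It is generated by any one of its nonzero elements. So the two equalities show that $\Ind_G^{G'}$ and $\Res_G^{G'}$ both act as zero on $F$.

On $\FFTD$, however, $\Ind_G^{G'}$ is injective, since taking $C$-coinvariants is a left inverse. Also $\Res_G^{G'}$ is surjective, since inflation is a right inverse. So $F$ is neither a subfunctor nor a quotient of $\FFTD$.
\end{proof}

We can now collect our results on $\FFTD$.

\begin{theorem}\label{main}
Let $\FF$ be algebraically closed of characteristic $\ell\ge0$. Then
\[
\FFTD=\bigoplus_{(L,u)}\be_{L,u},
\]
where $(L,u)$ runs over the isomorphism classes of $\ell$-perfect $\DD$-pairs. Every subfunctor of $\FFTD$ is the direct sum of its intersections with the $\be_{L,u}$. Moreover:
\begin{enumerate}[(i)]
\item The functor $\be_{L,u}$ is indecomposable, and $\dim_\FF\be_{L,u}(G)$ is the number of conjugacy classes of pairs of $G$ of type $(L,u)$.
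\item If $\ell\neq p$, then $\be_{L,u}$ has finite length and is the projective cover of $S_{(L,u,Q,1),\FF}$, where $Q$ is a Sylow $\ell$-subgroup of $C_{\Aut(L)}(u)$.
\item If $\ell=p$, then $\be_{L,u}$ has no simple subfunctor and no simple quotient.
\item The functor $\be_{L,u}$ is simple if and only if $\cF_{L,u}$ is semisimple, if and only if $p\,|\Out(L,u)|\neq0$ in $\FF$.
\end{enumerate}
\end{theorem}
\begin{proof}
Everything except (iv) follows from Propositions \ref{components}, \ref{local}, \ref{projective} and \ref{charp}. If $p\,|\Out(L,u)|\neq0$ in $\FF$, then $\cF_{L,u}$ is semisimple by Proposition~\ref{semisimple}. If $\cF_{L,u}$ is semisimple, then its indecomposable object $\be_{L,u}$ is simple. Finally, suppose that $\be_{L,u}$ is simple. Then $\ell\neq p$ by (iii), and $\be_{L,u}\cong S_{(L,u,Q,1),\FF}$ by (ii). This functor is nonzero at the reduced object $L\gen u$, so $Q=1$ by Theorem~\ref{simple}. Hence $\Out(L,u)$ is an $\ell'$-group.
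\end{proof}

For $\ell=0$ every $\DD$-pair is $\ell$-perfect and satisfies the conditions in (iv). The theorem then gives the decomposition, the subfunctor lattice and the dimension formula of \cite[Section 5]{BY20}. For any $\ell\neq p$ it lists the simple quotients of $\FFTD$, and Theorem~\ref{evaluation} gives their evaluations.

\begin{corollary}
The functor $\FFTD$ is semisimple if and only if $\ell=0$. Its subfunctor $G\mapsto\FF K_0(kG)$, spanned by the projective modules, is simple if and only if $\ell\neq p$.
\end{corollary}
\begin{proof}
If $\ell>0$, take $L$ elementary abelian of rank $\ell$. Then $\ell$ divides $|\Out(L,1)|$, so $\be_{L,1}$ is not simple. If $\ell\neq p$, the isomorphism $\Phi$ for $L=1$ identifies $\FF K_0=\FFTD(-,1)$ with the simple functor $\be_{1,1}$. If $\ell=p$, apply Proposition~\ref{charp}.
\end{proof}

\section{$p$-permutation equivalences}

Let $b$ and $b'$ be block idempotents of $kG$ and $kG'$. Following \cite{BP}, a \emph{$p$-permutation equivalence} between them is an isomorphism $\gamma:(G',b')\to(G,b)$ in $\cC$ with $\gamma^{-1}=\gamma^\circ$. Isomorphism in $\cC$, with no condition on the inverse, is functorial equivalence over $\ZZ$ in the sense of \cite{BY22}.

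We use three classical finiteness results.
\begin{itemize}
\item A block with defect group $D$ has at most $|D|^2$ ordinary irreducible characters, hence at most that many simple modules (Brauer and Feit \cite{BF}).
\item A $\ZZ$-order in a semisimple $\QQ$-algebra has finitely many isomorphism classes of lattices of bounded rank (Jordan and Zassenhaus, see \cite[Theorem 26.4]{Reiner}).
\item If a finite group $\mathfrak g$ acts by $\QQ$-automorphisms on a linear algebraic group over $\QQ$ and stabilizes an arithmetic subgroup $\Gamma$, then $H^1(\mathfrak g,\Gamma)$ is finite (Borel and Serre \cite[Section 3]{BS}).
\end{itemize}
The last one serves to bound the number of hermitian forms on a fixed object of $\cC$. General results of this kind are in \cite{BKW}.

\begin{lemma}\label{bound}
A block $b$ of $kG$ with defect group $D$ has at most $2^{|D|}|D|^2$ indecomposable $p$-permutation modules up to isomorphism.
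\end{lemma}
\begin{proof}
Those with vertex $P$ correspond to the simple modules in the blocks $b'$ of $kN_G(P)$ with $b'\,\mathrm{Br}_P(b)=b'$. The conjugacy classes of such pairs $(P,b')$ correspond to the conjugacy classes of $b$-Brauer pairs, so their number is at most the number of subgroups of $D$. Each $b'$ has defect groups of order at most $|D|$. Apply the bound of Brauer and Feit.
\end{proof}

\begin{prop}\label{integral}
Let $D$ be a finite $p$-group. The objects $(G,b)$, where $b$ is a block with defect groups isomorphic to $D$, fall into finitely many isomorphism classes in $\cC$.
\end{prop}
\begin{proof}
Up to isomorphism there are finitely many triples $(L,B,\alpha)$ with $|L|\le|D|$. Let $\mathbf X$ be the direct sum of one reduced object for each of them, and put $\Lambda=\TD(\mathbf X,\mathbf X)$. This ring is free of finite rank over $\ZZ$. The functor category over $\mathbb C$ is semisimple, by \cite{BY22} or by Propositions \ref{components} and \ref{semisimple}. By Yoneda's lemma $\mathbb C\Lambda$ is semisimple, and hence so is $\QQ\Lambda$.

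The functor $\Hom_\cC(\mathbf X,-)$, with values in right $\Lambda$-modules, is fully faithful on the summands of the objects $\mathbf X^n$. By Corollary~\ref{generate}, each $(G,b)$ is such a summand. So it is determined up to isomorphism by the $\Lambda$-lattice $\TD((G,b),\mathbf X)$.

Let $X=(H,e_\lambda)$ be one of the chosen summands of $\mathbf X$. Then $\TD((G,b),X)$ has a basis of indecomposable $p$-permutation modules lying in one block of $k(G\times H)$, whose defect groups have order at most $|D|^2$. By Lemma~\ref{bound}, the rank of our lattice is bounded in terms of $|D|$. The Jordan--Zassenhaus theorem completes the proof.
\end{proof}

\begin{theorem}\label{finite}
Let $D$ be a finite $p$-group. Up to $p$-permutation equivalence, there are only finitely many blocks of finite group algebras over $k$ with defect groups isomorphic to $D$.
\end{theorem}
\begin{proof}
By Proposition~\ref{integral}, it suffices to consider the blocks isomorphic in $\cC$ to a fixed block $(G_0,b_0)$. Let $A$ be the endomorphism ring of $(G_0,b_0)$. It is free of finite rank over $\ZZ$, so $A^\times$ is an arithmetic subgroup of the algebraic group of units of $\QQ A$. The map $a\mapsto(a^\circ)^{-1}$ defines an action of $\ZZ/2$ on both groups. The cocycles with values in $A^\times$ are given by the units $h$ with $h^\circ=h$. Two of them are cohomologous exactly when $h'=a^\circ ha$ for some $a\in A^\times$. By the theorem of Borel and Serre there are finitely many classes.

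For each block $(G,b)$ under consideration, choose an isomorphism $\gamma:(G_0,b_0)\to(G,b)$ and put $h=\gamma^\circ\gamma$. This is a cocycle. Suppose that another block $(G',b')$ gives $\gamma'$ and $h'=a^\circ ha$. Then $\delta=\gamma a\gamma'^{-1}$ is an isomorphism $(G',b')\to(G,b)$, and
\[
\delta^\circ\delta=(\gamma'^\circ)^{-1}a^\circ ha\,\gamma'^{-1}=(\gamma'^\circ)^{-1}h'\gamma'^{-1}=1 .
\]
So $\delta$ is a $p$-permutation equivalence. The number of equivalence classes among these blocks is therefore at most $|H^1(\ZZ/2,A^\times)|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKW} Bayer-Fluckiger E., Kearton C., Wilson S.M.J., ``Hermitian forms in additive categories: finiteness results'', \textit{J. Algebra} 123: 336--350, 1989.

\bibitem{BBY} Boltje R., Bouc S., Y{\i}lmaz D., ``The $D^\Delta$-pair biset category'', arXiv:2608.11780, 2026.

\bibitem{BC} Boltje R., Co\c{s}kun O., ``Fibered biset functors'', \textit{Adv. Math.} 339: 540--598, 2018.

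\bibitem{BK} Boltje R., K\"ulshammer B., ``Explicit and canonical Dress induction'', \textit{Algebr. Represent. Theory} 8: 731--746, 2005.

\bibitem{BP} Boltje R., Perepelitsky P., ``$p$-permutation equivalences between blocks of group algebras'', arXiv:2007.09253, 2020.

\bibitem{BX} Boltje R., Xu B., ``On $p$-permutation equivalences: between Rickard equivalences and isotypies'', \textit{Trans. Amer. Math. Soc.} 360: 5067--5087, 2008.

\bibitem{BS} Borel A., Serre J.-P., ``Th\'eor\`emes de finitude en cohomologie galoisienne'', \textit{Comment. Math. Helv.} 39: 111--164, 1964.

\bibitem{Bouc96} Bouc S., ``Foncteurs d'ensembles munis d'une double action'', \textit{J. Algebra} 183: 664--736, 1996.

\bibitem{BoucRk} Bouc S., ``The diagonal $p$-permutation functor $kR_k$'', arXiv:2412.04221, 2024.

\bibitem{BT} Bouc S., Th\'evenaz J., ``The primitive idempotents of the $p$-permutation ring'', \textit{J. Algebra} 323: 2905--2915, 2010.

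\bibitem{BY20} Bouc S., Y{\i}lmaz D., ``Diagonal $p$-permutation functors'', \textit{J. Algebra} 556: 1036--1056, 2020. arXiv:1907.12877.

\bibitem{BY22} Bouc S., Y{\i}lmaz D., ``Diagonal $p$-permutation functors, semisimplicity, and functorial equivalence of blocks'', \textit{Adv. Math.} 411: 108799, 2022. arXiv:2201.12645.

\bibitem{BY24} Bouc S., Y{\i}lmaz D., ``Diagonal $p$-permutation functors in characteristic $p$'', arXiv:2411.05700, 2024.

\bibitem{BF} Brauer R., Feit W., ``On the number of irreducible characters of finite groups in a given block'', \textit{Proc. Nat. Acad. Sci. U.S.A.} 45: 361--365, 1959.

\bibitem{Broue} Brou\'e M., ``On Scott modules and $p$-permutation modules: an approach through the Brauer morphism'', \textit{Proc. Amer. Math. Soc.} 93: 401--408, 1985.

\bibitem{Deiml} Deiml M., ``Zur Darstellungstheorie von Darstellungsringen'', \textit{PhD Diss.}, Universit\"at Jena, 1997.

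\bibitem{Dress} Dress A., ``A characterisation of solvable groups'', \textit{Math. Z.} 110: 213--217, 1969.

\bibitem{Isaacs} Isaacs I.M., \textit{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{Kuls} K\"ulshammer B., ``Crossed products and blocks with normal defect groups'', \textit{Comm. Algebra} 13: 147--168, 1985.

\bibitem{Donovan} OpenAI, ``Donovan's conjecture over algebraically closed fields'', preprint, github.com/openai/math, 2026.

\bibitem{Reiner} Reiner I., \textit{Maximal Orders}, Academic Press, 1975.

\bibitem{Rickard} Rickard J., ``Splendid equivalences: derived categories and permutation modules'', \textit{Proc. London Math. Soc.} (3) 72: 331--358, 1996.

\bibitem{Webb} Webb P., ``Two classifications of simple Mackey functors with applications to group cohomology and the decomposition of classifying spaces'', \textit{J. Pure Appl. Algebra} 88: 265--304, 1993.

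\end{thebibliography}

\end{document}
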